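\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Stochastic Target Constraints with Convex Costs]{A Note on Stochastic Target Constraints with General Convex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the expected cost of the speed of a process which must end above a function of a Brownian motion. Dolinsky, Gottesman and Gurel-Gurevich solved this problem for a binary target with power or exponential costs. We treat all superlinear convex costs $\ell$ and all bounded Borel targets. A constant speed is optimal for every target if and only if $\int_1^\infty a^{-2}\log\ell(a)\,da=\infty$. The value function is the minimal solution of a singular Hamilton--Jacobi--Bellman equation. It is the only solution with the natural initial values when the integral converges and the target has one-sided limits. We also identify the optimal control. For power costs we answer the uniqueness question of the above authors in the negative, and we classify all positive solutions of their boundary value problem.
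\end{abstract}

\subjclass[2020]{49L25, 60H30, 93E20}
\keywords{Optimal stochastic control, stochastic target, singular terminal condition, logarithmic integral}
\maketitle

\section{Introduction and Main Results}\label{sec:1}
This note continues the work of Dolinsky, Gottesman and Gurel-Gurevich \cite{DGG} on control problems with a random terminal constraint; for related problems see, e.g., \cite{BV,BEI,KP}. For the target $\I_{W_T>c}$ and the cost $|u|^p$, they characterized the value function through the minimal positive solution of an ordinary differential equation (ODE), found the optimal control, and asked whether the solution of the ODE is unique. They also showed that with exponential costs it is optimal to ignore the Brownian motion. Their treatment of power costs rests on homogeneity, which leads to the singular backward stochastic differential equations (BSDEs) of \cite{KP,P}. Here we dispense with homogeneity, locate the exact border between the two behaviors, and answer their question.

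Let $W$ be a standard one-dimensional Brownian motion with completed filtration $(\mathcal F_t)$. A \emph{cost} is a convex function $\ell:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$ and satisfies $\ell(a)/a\to\infty$ as $a\to\infty$. Its conjugate
$$H(m):=\sup_{a\ge0}\,(am-\ell(a)),\qquad m\in\R,$$
is finite, convex, non decreasing and superlinear at $+\infty$, and $H(m)=0$ for $m\le0$.

A \emph{control} is a progressively measurable process $u\ge0$ with $\int_0^Tu_t\,dt<\infty$ a.s. Allowing negative speeds at the price $\ell(|u|)$ would change nothing, since $u$ can be replaced by $u^+$. Put
$$X^{x,u}_t:=x+\int_0^tu_s\,ds,\qquad J_t(u):=\E\int_0^t\ell(u_s)\,ds.$$
Given a Borel function $f:\R\to\R$ and $(T,x,w)\in(0,\infty)\times\R^2$, call $u$ \emph{admissible} if $X^{x,u}_T\ge f(w+W_T)$ a.s. The value function is
\begin{equation}\label{control}
v(T,x,w)=v_f(T,x,w):=\inf\{J_T(u):u\text{ is admissible}\}.
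\end{equation}
The problem of \cite{DGG} is the case $f=\I_{(c,\infty)}$, $w=0$. Set
$$b:=\esssup f,\qquad f^*(w):=\lim_{r\downarrow0}\,\esssup_{(w-r,w+r)}f.$$
If $b<\infty$, then moving to $b$ at a constant speed gives
$$v(T,x,w)\le\bar v(T,x):=T\ell\left(\frac{(b-x)^+}{T}\right).$$

The results depend on the condition
\begin{equation}\label{log}
\int_1^\infty\frac{\log\ell(a)}{a^2}\,da<\infty,
\end{equation}
which has the following dual form.

\begin{lemma}\label{lem.dual}
Let $\psi(s):=1+e^{-s}H(e^s)$, $s\ge0$. Each of the conditions
$$\int_0^\infty\frac{ds}{\psi(s)}<\infty,\qquad \int_0^\infty\frac{dm}{1+H(m)}<\infty$$
is equivalent to \eqref{log}.
\end{lemma}
\begin{proof}
The first integral equals $\int_1^\infty(m+H(m))^{-1}dm$, so the two conditions are equivalent. For $a,m>0$ we have $H(m)\le am$ if and only if $m\le\mu(a):=\inf_{a'>a}\ell(a')/(a'-a)$. By Fubini's theorem,
$$\int_0^\infty\frac{ds}{\psi(s)}=\int_0^\infty\frac{|\{s\ge0:\psi(s)\le1+a\}|}{(1+a)^2}\,da=\int_0^\infty\frac{\log^+\mu(a)}{(1+a)^2}\,da.$$
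It remains to note that $\ell(a)/a\le\mu(a)\le\ell(2a)/a$.
\end{proof}

Our first result says for which costs it pays to observe $W$.

\begin{theorem}\label{thm.dich}
${}$\\
(I) Suppose that \eqref{log} fails. For any Borel $f$, every admissible control with $J_T(u)<\infty$ satisfies $X^{x,u}_T\ge b$ a.s. Consequently, $v=\bar v$ if $b<\infty$, and $v\equiv\infty$ if $b=\infty$.\\
(II) Suppose that \eqref{log} holds. If $f(w)\le C(1+|w|)$ for some $C$, then $v$ is finite. If $f$ is bounded and $f^*\not\equiv b$, then $v(T,x,w)<\bar v(T,x)$ for all $T>0$, $x<b$ and $w\in\R$.
\end{theorem}

Next, let $f$ be bounded and consider the equation
\begin{equation}\label{hjb}
V_t-\tfrac12V_{ww}+H(-V_x)=0,\qquad t>0,\ x<b,\ w\in\R.
\end{equation}
By a \emph{solution} we mean a continuous function $V:(0,\infty)\times\R^2\to[0,\infty)$ which is non increasing in $x$, vanishes for $x\ge b$, and satisfies \eqref{hjb} in the viscosity sense. No growth condition is imposed. The initial conditions are
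\begin{align}
&\text{for every }x:\quad\lim_{t\to0}V(t,x,w)=\infty\quad\text{for a.e. }w\text{ with }f(w)>x,\label{blow}\\
&\lim_{(t,w')\to(0,w)}V(t,x,w')=0\quad\text{whenever }x>f^*(w).\label{vanish}
\end{align}
We write $\partial_x$ for the subdifferential in $x$.

\begin{theorem}\label{thm.main}
Let $\ell$ be a cost and let $f$ be a bounded Borel function.\\
(I) The function $v$ is convex in $x$, and it is the minimal solution which satisfies \eqref{blow}. If \eqref{log} holds, then $v$ satisfies \eqref{vanish}. If in addition $f$ has one-sided limits at every point, then $v$ is the only solution which satisfies \eqref{blow}--\eqref{vanish}. If \eqref{log} fails and $f^*\not\equiv b$, then no solution satisfies \eqref{blow}--\eqref{vanish}.\\
(II) For every $(T,x,w)$ there is an optimal control $\hat u$. If $\ell$ is strictly convex, then $\hat u$ is unique, and $\hat X:=X^{x,\hat u}$ is a.s. the unique absolutely continuous solution of
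\begin{equation}\label{feedback}
\frac{d\hat X_t}{dt}\in H'\big(-\partial_xv(T-t,\hat X_t,w+W_t)\big)\quad\text{for a.e. }t\in[0,T),\qquad\hat X_0=x.
\end{equation}
(III) Suppose that $\ell$ is strictly convex and $C^1$, with $\ell'(0)=0$. Then $v_x$ exists and is continuous, so that \eqref{feedback} is an ODE. For every $(T,x,w)$, the process $Y_t:=v(T-t,x,w+W_t)$ solves, for some $Z$, the BSDE
\begin{equation}\label{bsde}
dY_t=H\big(-v_x(T-t,x,w+W_t)\big)\,dt+Z_t\,dW_t,\qquad t\in[0,T).
\end{equation}
As $t\to T$, we have $Y_t\to\infty$ a.s. on $\{f(w+W_T)>x\}$. Under \eqref{log}, we have $Y_t\to0$ on $\{f^*(w+W_T)<x\}$.
\end{theorem}

\begin{remark}
Let $\ell(a)=a^p$, $f=\I_{(c,\infty)}$ and $0<x<1$. Then $v$ is $(1-x)^p$ times a function of $(t,w)$, and \eqref{hjb}, \eqref{feedback}, \eqref{bsde} reduce to the ODE, the optimal control and the BSDE in the main theorem of \cite{DGG}. Their result on exponential costs is a case of Theorem \ref{thm.dich}(I). Neither theorem above assumes any regularity of the growth of $\ell$. For example, a cost which equals $\exp(a/(\log a)^\beta)$ for large $a$ satisfies \eqref{log} exactly when $\beta>1$.
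\end{remark}

\begin{remark}
Section \ref{sec:3} contains two further results for $\ell(a)=a^p$. Theorem \ref{thm.ode} shows that the boundary value problem of \cite{DGG} has a continuum of positive decreasing solutions, and describes all of them. Theorem \ref{thm.borel} shows that the uniqueness in Theorem \ref{thm.main}(I) extends to all bounded Borel targets if and only if $p>3/2$. So some condition on $f$ is needed for uniqueness. We do not determine all the costs for which it can be dropped.
\end{remark}

\begin{remark}
The idea of a deterministic Girsanov drift concentrated near $T$ is taken from \cite[Section 3]{DGG}; we tune the drift to the cost by an ODE. The barrier in Lemma \ref{lem.barrier} follows the approach of Lasry and Lions \cite{LL} to state constraints; see \cite{LT} for a recent non Markovian version. The integral of $1/H$ is familiar from elliptic equations with gradient terms \cite{FQS}. Uniformly parabolic Hamilton--Jacobi equations with a power Hamiltonian and infinite initial values are studied in \cite{BD}.
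\end{remark}

\section{Proof of the Main Results}\label{sec:2}
We begin with a barrier, which also provides controls of finite cost.

\begin{lemma}\label{lem.barrier}
Assume \eqref{log} and let $K\ge1$, $\delta>0$. There exist $\lambda>0$ and a non increasing $F\in C^2(0,\infty)$, with $F(0+)=\infty$ and $F=0$ on $[\delta,\infty)$, for which the following holds. If $\theta(t,w)$ is smooth and $|\theta_t|,|\theta_w|,|\theta_{ww}|\le K$, then $B(t,x,w):=F(x-\theta(t,w))$ satisfies
\begin{equation}\label{super}
B_t-\tfrac12B_{ww}+H(-B_x)\ge-\lambda\I_{x-\theta<\delta}\quad\text{on }\{x>\theta\}.
\end{equation}
Moreover, if $x>\theta(T,w)$, then there is a control $u$ with $X^{x,u}_T\ge\theta(0,w+W_T)$ a.s. and
\begin{equation}\label{cost}
J_T(u)\le B(T,x,w)+(\lambda+1)T\,\PP\big(x-\theta(T-t,w+W_t)<\delta\text{ for some }t\le T\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\tilde H(m):=\min\{\lambda+H(m),\lambda(\sqrt m+m^2)\}$ for $m\ge0$. By Lemma \ref{lem.dual} and dominated convergence, we can fix $\lambda\ge\ell(3K)$ so large that
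$$\delta_0:=K^2\int_0^\infty\frac{dm}{\tilde H(m)}\le\delta.$$
Define $\Lambda(z)$ by $K^2\int_{\Lambda(z)}^\infty dm/\tilde H(m)=z$ for $0<z<\delta_0$, and put $\Lambda=0$ on $[\delta_0,\infty)$. Since $\tilde H(0)=0$, the function $\Lambda$ is $C^1$ and $K^2\Lambda'=-\tilde H(\Lambda)$. Put $F(z):=\int_z^\infty\Lambda$. Then $F(0+)=K^2\int_0^\infty m\,dm/\tilde H(m)=\infty$.

The left side of \eqref{super} vanishes where $x-\theta\ge\delta$. Everywhere on $\{x>\theta\}$ it equals
$$\left(\theta_t-\tfrac12\theta_{ww}\right)\Lambda-\frac{\theta_w^2}{2K^2}\tilde H(\Lambda)+H(\Lambda)\ge\tfrac12\big(H(\Lambda)-3K\Lambda-\lambda\big)\ge-\tfrac12\big(\ell(3K)+\lambda\big).$$
This proves \eqref{super}.

Choose a locally Lipschitz $\beta:[0,\infty)\to[0,\infty)$ with $\beta(0)=0$ and
$$m\beta(m)-\ell(\beta(m))\ge H(m)-1.$$
Such a function exists: near each $m$ a constant will do (the constant $0$ near $m=0$), and these constants can be glued by a partition of unity because $\ell$ is convex. Solve pathwise the ODE
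$$\frac{dX_t}{dt}=u_t:=\beta(\Lambda(D_t)),\qquad D_t:=X_t-\theta(T-t,w+W_t),\qquad X_0=x,$$
up to the time $\tau_\epsilon:=T\wedge\inf\{t:D_t\le\epsilon\}$, where $0<\epsilon<D_0$. By It\^o's formula and \eqref{super},
$$\E\left[F(D_{\tau_\epsilon})+\int_0^{\tau_\epsilon}\ell(u_t)\,dt\right]\le F(D_0)+(\lambda+1)\E\int_0^{\tau_\epsilon}\I_{D_t<\delta}\,dt.$$
Let $\epsilon\to0$. Since $F(0+)=\infty$, the process $D$ a.s. stays positive on $[0,T]$. Since $X_t\ge x$, we obtain \eqref{cost}.
\end{proof}

\begin{corollary}\label{cor.local}
Assume \eqref{log}. For any $\eta,r,L>0$ there is a constant $C$ with the following property. If $R\ge0$, $f\le x+L$ a.e., and $f\le x-\eta$ a.e. on $[w-R-r,w+R+r]$, then
$$v_f(T,x,w)\le CT\,\PP\Big(\max_{t\le T}|W_t|\ge R\Big)\quad\text{for all }T>0.$$
\end{corollary}
\begin{proof}
Apply \eqref{cost} with $\delta=\eta$ and a time independent $\theta\ge x-\eta$ which equals $x-\eta$ on $[w-R,w+R]$ and $x+L$ outside $[w-R-r,w+R+r]$. The bounds on its derivatives can be chosen to depend only on $\eta,r,L$.
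\end{proof}

In the next three lemmas $f$ is bounded, and we may assume that $f\le b$ everywhere. Let $P_t$ be the heat semigroup in the variable $w$. For a Borel function $\phi\ge0$ on $\R^2$ which is continuous in $x$, put
$$S_t\phi(x,w):=\inf_u\big\{J_t(u)+\E\phi(X^{x,u}_t,w+W_t)\big\},$$
where the infimum is over all controls. Clearly,
\begin{equation}\label{S1}
S_t\phi(x,w)\le S_t\tilde\phi(x,w)+\E\sup_{y\ge x}(\phi-\tilde\phi)^+(y,w+W_t).
\end{equation}
If $\phi$ is $L$-Lipschitz in its first variable on $[x,\infty)\times\R$, then
\begin{equation}\label{S2}
P_t\phi(x,w)-tH(L)\le S_t\phi(x,w)\le P_t\phi(x,w).
\end{equation}
In this case the infimum can be restricted to controls bounded by any $K$ with $\ell'(K+)\ge L$, because replacing $u$ by $u\wedge K$ does not increase the total cost. For $m\le L$, the supremum which defines $H(m)$ can also be restricted to $[0,K]$.

We use two classical facts, together with the stability of viscosity solutions under locally uniform limits.
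\begin{itemize}
\item[(a)] Let $\phi\ge0$ be bounded and Lipschitz on every half plane $[x_0,\infty)\times\R$. Then $S_t\phi(x,w)$ is continuous on $[0,\infty)\times\R^2$, it is a viscosity solution of \eqref{hjb}, and $S_{t+s}\phi=S_tS_s\phi$. By the preceding paragraph this is the case of a compact control set; see \cite[Sections IV.7 and V.3]{FS}.
\item[(b)] If a continuous viscosity subsolution of \eqref{hjb} lies below a continuous viscosity supersolution on the parabolic boundary of a bounded cylinder, then it does so in the whole cylinder; see \cite[Theorem 8.2 and its proof]{CIL}.
\end{itemize}
We write $V(t)$ for $V(t,\cdot,\cdot)$, and we put
$$\phi_n(x,w):=n(f(w)-x)^+,\qquad v_n(t):=S_t\phi_n.$$

\begin{lemma}\label{lem.dpp}
An optimal control exists, and $v_n\uparrow v$. The function $v$ is a solution, it is convex in $x$, and $v(t+s)=S_tv(s)$ for all $s,t>0$.
\end{lemma}
\begin{proof}
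Clearly $v_n\le v_{n+1}\le v\le\bar v$. Fix $(T,x,w)$ and let $u^n$ be $1/n$-optimal for $v_n(T,x,w)$. Since $\ell$ is superlinear, the $u^n$ are uniformly integrable. So a subsequence converges weakly in $L^1(dt\otimes\PP)$ to a control $\hat u$. For each $k$ the functional $u\mapsto J_T(u)+\E\phi_k(X^{x,u}_T,w+W_T)$ is convex and lower semicontinuous, hence weakly lower semicontinuous. Its value at $\hat u$ is therefore at most $\lim_nv_n(T,x,w)$. Letting $k\to\infty$, we see that $\hat u$ is admissible and optimal, and that $v_n\uparrow v$.

Take uniformly bounded Lipschitz functions $f_k\to f$ a.e. By \eqref{S1}, replacing $f$ by $f_k$ changes $v_n(t)$ by at most $nP_t|f_k-f|$, which tends to $0$ locally uniformly on $\{t>0\}$. Thus (a) shows that $v_n$ is a continuous viscosity solution for $t>0$, and that $v_n(t+s)=S_tv_n(s)$.

The function $v_n$ is convex and non increasing in $x$, and $0\le v_n\le\bar v$. Hence
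\begin{equation}\label{lip}
v_n(t,\cdot,w)\text{ is }\bar v(s,x-1)\text{-Lipschitz on }[x,\infty)\text{ for all }t\ge s,\ w\in\R.
\end{equation}
Fix $(t_0,x)$ and a small $h>0$. By \eqref{S2}, for $|t-t_0|<h/2$ we have
$$v_n(t,x,w)=P_{t-t_0+h}\,v_n(t_0-h)(x,w)+O(h),$$
uniformly in $n$ and $w$. The first term on the right is equicontinuous in $(t,w)$, because the functions $v_n(t_0-h,x,\cdot)$ are uniformly bounded. So the family $\{v_n\}$ is equicontinuous at every point, and $v_n\to v$ locally uniformly. The remaining claims follow by passing to the limit, using \eqref{S1} for the last one.
\end{proof}

Given $\mathcal F_t$, the remaining part of a control is a control for the increments of $W$. Hence Lemma \ref{lem.dpp} shows that, for every control with $J_T(u)<\infty$,
$$\Gamma^u_t:=\int_0^t\ell(u_s)\,ds+v(T-t,X^{x,u}_t,w+W_t),\qquad t\in[0,T),$$
is a submartingale. If $u$ is admissible, then the same conditioning gives
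\begin{equation}\label{tail}
\E\,v(T-t,X^{x,u}_t,w+W_t)\le\E\int_t^T\ell(u_s)\,ds.
\end{equation}
In particular, $\Gamma^{\hat u}$ is a martingale when $\hat u$ is optimal.

\begin{lemma}\label{lem.comp}
Let $V$ be a solution and let $s,t,N>0$.\\
(i) We have $V(t+s)\ge S_t(V(s)\wedge N)$.\\
(ii) Under \eqref{log}, we have $V(t+s)\le S_tV(s)$.\\
(iii) Under \eqref{log}, if $\tilde f$ is Borel and $V(s)\to0$ uniformly on $\{x\ge\tilde f(w)\}$ as $s\to0$, then $V\le v_{\tilde f}$.
\end{lemma}
\begin{proof}
Fix $x_0<b$ and let $\chi:=(x-x_0)^{-1}+w^2+t$ for $x>x_0$. Since $\chi_t=\frac12\chi_{ww}$, $\chi_x\le0$ and $H$ is non decreasing, adding $\epsilon\chi$ to a supersolution gives a supersolution. Apply (b) on cylinders which exhaust $\{x_0<x<b\}$ and let $\epsilon\to0$. This shows that, on a finite time interval, a \emph{bounded} subsolution lies below a nonnegative supersolution in $\{x_0<x<b\}$, provided it does so at the initial time and at $x=b$.

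(i) The inf-convolutions of $V(s)\wedge N$ with $k|\cdot|$ are bounded Lipschitz functions $\phi^k$, which vanish for $x\ge b$ and increase to $V(s)\wedge N$ locally uniformly. By (a) and the above comparison, $V(t+s)\ge S_t\phi^k$. Now let $k\to\infty$ and use \eqref{S1}.

(ii) We first show that $V$ is bounded on $[s,\infty)\times[x_0,\infty)\times\R$. Fix $t_1\ge s$ and $w_1\in\R$. Put $t_0:=t_1-s/2$, $\kappa:=2(b-x_0+2)/s$ and
$$\theta(t,w):=b+\sqrt{1+(w-w_1)^2}-\kappa(t-t_0),$$
so that $\theta(t_1,w_1)=x_0-1$. Take $B$ and $\lambda$ from Lemma \ref{lem.barrier}, with $K=1\vee\kappa$ and $\delta=1$. Consider
$$V-B-\lambda(t-t_0)-\frac1{t_1+1-t}$$
on the bounded set $\{t_0\le t<t_1+1,\ \theta<x\le b\}$, whose closure does not meet $\{t=t_0\}$. This function is negative at $x=b$, and it tends to $-\infty$ as $x-\theta\to0$ or $t\to t_1+1$. By \eqref{super} and the subsolution property, it has no interior maximum. Hence it is negative, and $V(t_1,x_0,w_1)\le\lambda s/2+1$. As $\lambda$ does not depend on $(t_1,w_1)$ and $V$ is non increasing in $x$, the claim follows.

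The sup-convolutions $\phi^k$ of $V(s,x\vee x_0,w)$ are bounded and Lipschitz, decrease to this function locally uniformly, and vanish on $\{x\ge b+1\}$ for large $k$. The above comparison gives $V(t+s)\le S_t\phi^k$ for $x>x_0$. We conclude by \eqref{S1}.

(iii) In (ii), use a control which is admissible for $\tilde f$, and let $s\to0$.
\end{proof}

The pointwise supremum of countably many controls costs at most the sum of their costs. Therefore
\begin{equation}\label{subadd}
v_{\sup_kf_k}\le\sum_kv_{f_k}.
\end{equation}
For two close translates of one target much more is true.

\begin{lemma}\label{lem.shift}
Let $f^y(w):=\max\{f(w+y),f(w-y)\}$. Then $\limsup_{y\to0}v_{f^y}\le v_f$ pointwise.
\end{lemma}
\begin{proof}
Write an optimal control for $v_f(T,x,w)$ as a progressively measurable functional $u(W)$ of the path. For $y\in\R$ let $\sigma_y$ be the hitting time of $-y/2$ by $W$. Put $W^y_t:=-W_t$ for $t\le\sigma_y$ and $W^y_t:=W_t+y$ for $t\ge\sigma_y$. Then $W^y$ is an adapted Brownian motion, and $W^y\to W$ uniformly in probability as $y\to0$.

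The map $W\mapsto\ell(u(W))\in L^1[0,T]$ can be approximated in mean by bounded continuous maps, and $W^y$ has the same law as $W$. It follows that $\ell(u(W^y))\to\ell(u(W))$ in $L^1(dt\otimes\PP)$. As $\ell$ is non decreasing, we get
$$J_T\big(u(W^y)\vee u(W^{-y})\big)\to J_T(u(W)).$$
The control on the left meets the target $f^y(w+W_T)$ a.s. on the event $\{\sigma_y\vee\sigma_{-y}\le T/2\}$. Off this event, raise the speed on $(T/2,T]$ to at least $2(b-x)^+/T$. The result is admissible for $f^y$, and the additional cost tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.dich} and \ref{thm.main}]
${}$\\
\textbf{First step: Statement (I) of Theorem \ref{thm.dich}.}\\
Let $u$ be admissible with $J_T(u)<\infty$, and write $X=X^{x,u}$. Fix $y\ne0$ and let $\kappa>|y|/T$. The solution of
$$A'=\kappa^2\psi(A)^2,\qquad A(0)=0,$$
increases to $\infty$ on its maximal interval of existence, and
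$$\int_0^r\psi(A(s))\,ds=\frac1{\kappa^2}\int_0^{A(r)}\frac{ds}{\psi(s)}.$$
By Lemma \ref{lem.dual}, the right side is unbounded. So there is $\delta$ with $\int_0^\delta\psi(A(s))\,ds=|y|/\kappa$. Since $\psi\ge1$, we have $\delta\le|y|/\kappa$.

For $t\in[T-\delta,T]$ put $A_t:=A(t-T+\delta)$ and $\zeta_t:=\operatorname{sgn}(y)\,\kappa\,\psi(A_t)$. Put $A_t=\zeta_t=0$ at earlier times. Then $\int_0^T\zeta_t\,dt=y$ and $\int_0^t\zeta_s^2\,ds=A_t$. Let
$$\rho_t:=\exp\left(\int_0^t\zeta_s\,dW_s-\tfrac12A_t\right),\qquad d\Q:=\rho_T\,d\PP,\qquad N_t:=\rho_te^{-A_t}.$$
By Girsanov's theorem, $N$ is a positive $\Q$-martingale with $N_0=1$. The inequality $am\le H(m)+\ell(a)$, with $m=e^{A_t}$, gives $u_t\le\psi(A_t)+N_t\ell(u_t)/\rho_t$. Thus
$$X_T-X_{T-\delta}\le\frac{|y|}\kappa+\Big(\max_{t\le T}N_t\Big)\int_{T-\delta}^T\frac{\ell(u_t)}{\rho_t}\,dt.$$
Note that $\E_\Q[\ell(u_t)/\rho_t]=\E\,\ell(u_t)$. For $\epsilon>|y|/\kappa$ and $K>0$, the inequalities of Doob and Markov yield
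$$\Q(X_T-X_{T-\delta}>2\epsilon)\le\frac1K+\frac K\epsilon\,\E\int_{T-\delta}^T\ell(u_t)\,dt.$$
Hence the left side tends to $0$ as $\kappa\to\infty$.

The law of $(X_{T-\delta},W_T)$ under $\Q$ is the law of $(X_{T-\delta},W_T+y)$ under $\PP$. Also $X_{T-\delta}\le X_T$, and $X_T\ge f(w+W_T)$ $\Q$-a.s. Therefore
\begin{align*}
\PP\big(f(w+W_T+y)>X_T+2\epsilon\big)&\le\Q\big(f(w+W_T)>X_{T-\delta}+2\epsilon\big)\\
&\le\Q(X_T-X_{T-\delta}>2\epsilon)\to0.
\end{align*}
So for every $y$ we have $X_T\ge f(w+W_T+y)$ a.s. By Fubini's theorem, a.s. this holds for a.e. $y$, which means that $X_T\ge b$. If $b=\infty$ this is impossible. If $b<\infty$, Jensen's inequality gives $J_T(u)\ge\bar v(T,x)$.

\medskip\noindent
\textbf{Second step: Statement (II) of Theorem \ref{thm.dich}.}\\
For the first claim, apply Lemma \ref{lem.barrier} to $\theta(t,w)=2|C|\sqrt{1+w^2}-\kappa t$, with $\kappa$ so large that $\theta(T,w)<x$.

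For the second claim, choose $w_0$ and $\eta,r>0$ such that $f\le b-2\eta$ a.e. on $[w_0-3r,w_0+3r]$. Let $a:=(b-x)/T>0$. Using the speed $a$ up to time $T-s$, we get from Lemma \ref{lem.dpp}
$$v(T,x,w)\le(T-s)\ell(a)+\E\,v(s,b-as,w+W_{T-s}).$$
We have $v(s,b-as,\cdot)\le s\ell(a)$ everywhere. By Corollary \ref{cor.local} with $R=r$, this function is $o(s)$ as $s\to0$, uniformly on $[w_0-r,w_0+r]$. For small $s$ we obtain $v(T,x,w)<T\ell(a)$.

\medskip\noindent
\textbf{Third step: Statement (I) of Theorem \ref{thm.main}.}\\
By Jensen's inequality, for any $\eta>0$,
\begin{equation}\label{jensen}
v(t,x,w)\ge t\,\ell(\eta/t)\,\PP\big(f(w+W_t)\ge x+\eta\big).
\end{equation}
The probability tends to $1$ as $t\to0$ at every density point of $\{f\ge x+\eta\}$. So $v$ satisfies \eqref{blow}. Under \eqref{log}, Corollary \ref{cor.local} with $R=0$ shows that $v$ satisfies \eqref{vanish}.

Let $V$ be any solution which satisfies \eqref{blow}. Fix $n$, $x<b$ and $N\ge n(b-x)$. For a.e. $w'$ we have $V(s,y,w')\to\infty$ as $s\to0$ for all rational $y<f(w')$. Since $V$ is monotone in its second variable, for these $w'$
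$$\sup_{y\ge x}\big(\phi_n(y,w')-V(s,y,w')\wedge N\big)^+\to0.$$
This supremum is at most $N$. Lemma \ref{lem.comp}(i) and \eqref{S1} now give $V(t,x,w)\ge v_n(t,x,w)$, and so $V\ge v$. If \eqref{log} fails, then $V\ge\bar v$ by the first step, which contradicts \eqref{vanish} unless $f^*\equiv b$.

It remains to prove uniqueness. Assume \eqref{log}, let $f$ have one-sided limits, and let $V$ satisfy \eqref{blow}--\eqref{vanish}. By \eqref{vanish} and monotonicity,
\begin{equation}\label{compact}
V(s)\to0\text{ uniformly on compact subsets of }\{x>f^*(w)\}\text{ as }s\to0.
\end{equation}
Fix $(T,x,w)$ with $x<b$, and $\eta,R>0$. There are finitely many points which split $[-R-1,R+1]$ into open intervals on each of which $f$ oscillates by at most $\eta$. For small $y>0$, an interval of length $2y$ contains at most one of these points. Consequently,
$$f^*(w'')\le f^y(w')+\eta\quad\text{whenever }|w'|\le R,\ |w''-w'|<y.$$
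Let $\tilde f:=f^y+2\eta$ on $[-R,R]$ and $\tilde f:=b$ elsewhere. The last display shows that the closure of $\{(x',w'):|w'|\le R,\ \tilde f(w')\le x'\le b\}$ is a compact subset of $\{x'>f^*(w')\}$. Recall that $V$ vanishes for $x'\ge b$. So Lemma \ref{lem.comp}(iii) applies, and with \eqref{subadd} it gives
$$V(T,x,w)\le v_{\tilde f}(T,x,w)\le v_{f^y}(T,x-2\eta,w)+v_{\hat f}(T,x,w),$$
where $\hat f:=x-1$ on $[-R,R]$ and $\hat f:=b$ elsewhere. Let $y\to0$ using Lemma \ref{lem.shift}, then $R\to\infty$ using Corollary \ref{cor.local}, and finally $\eta\to0$. We obtain $V\le v$.

\medskip\noindent
\textbf{Fourth step: Statement (II) of Theorem \ref{thm.main}.}\\
Existence was proved in Lemma \ref{lem.dpp}. Let $\ell$ be strictly convex. Then the optimal control $\hat u$ is unique and $H$ is $C^1$. Write
$$[m_t^-,m_t^+]:=-\partial_xv(T-t,\hat X_t,w+W_t).$$
Let $t<T$ be a Lebesgue point of the $L^1(\PP)$-valued maps $s\mapsto\hat u_s$ and $s\mapsto\ell(\hat u_s)$; almost every $t$ is such a point. Fix $a\ge0$, and let $u$ equal $a$ on $[t,t+h]$ and $\hat u$ elsewhere. Let $-m^h$ be the right derivative of $v(T-t-h,\cdot,w+W_{t+h})$ at $\hat X_t+ah$. Since $\Gamma^u-\Gamma^{\hat u}$ is a submartingale and $v$ is convex in $x$,
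$$0\le\E\left[\ell(a)-\frac1h\int_t^{t+h}\ell(\hat u_s)\,ds+m^h\left(\frac1h\int_t^{t+h}\hat u_s\,ds-a\right)\,\middle|\,\mathcal F_t\right].$$
By \eqref{lip} the $m^h$ are uniformly bounded as $h\to0$. By the continuity and convexity of $v$, their limit points lie in $[m_t^-,m_t^+]$. Fatou's lemma gives
$$\ell(\hat u_t)\le\ell(a)+\max_{m\in[m_t^-,m_t^+]}m(\hat u_t-a)\quad\text{a.s.}$$
This holds simultaneously for all rational $a\ge0$. Hence $\ell'(\hat u_t+)\ge m_t^-$, and $\ell'(\hat u_t-)\le m_t^+$ if $\hat u_t>0$. In other words, $\hat u_t$ maximizes $am-\ell(a)$ for some $m\in[m_t^-,m_t^+]$, which is \eqref{feedback}.

The right side of \eqref{feedback} is a non increasing set-valued function of $\hat X_t$. So the squared difference of two solutions is non increasing in time, and uniqueness follows.

\medskip\noindent
\textbf{Fifth step: Statement (III) of Theorem \ref{thm.main}.}\\
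Put $h=T/2$. In the formula $v(T)=S_hv(h)$ at $(x,w)$ we may restrict to controls $u\le K$, for some $K$. Given such a $u$, use $u+\delta$ from $x-\delta h$ and $(u-\delta)^+$ from $x+\delta h$. This gives
\begin{multline*}
v(T,x-\delta h,w)+v(T,x+\delta h,w)-2v(T,x,w)\\
\le h\max_{0\le a\le K}\big[\ell(a+\delta)+\ell((a-\delta)^+)-2\ell(a)\big].
\end{multline*}
The right side is $o(\delta)$, because $a\mapsto\ell(a^+)$ is $C^1$. Thus the convex function $v(T,\cdot,w)$ is differentiable. Convexity and the continuity of $v$ imply that $v_x$ is continuous.

Now expand $v(t,\cdot,w+W_h)$ to first order at $x$ in the formula $v(t+h)=S_hv(t)$, again with bounded controls. As $h\to0$,
$$v(t+h,x,w)=P_hv(t)(x,w)-hH(-v_x(t,x,w))+o(h)$$
locally uniformly in $(t,w)$. By \eqref{S2} and \eqref{lip}, the error is $O(h)$ uniformly in $w$ and in $t$ bounded away from $0$. Summing over fine partitions, we find that
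\begin{equation}\label{mart}
Y_t-\int_0^tH(-v_x(T-s,x,w+W_s))\,ds\quad\text{is a martingale on }[0,T).
\end{equation}
Martingale representation yields \eqref{bsde}. By \eqref{jensen},
$$Y_t\ge(T-t)\,\ell\Big(\frac\eta{T-t}\Big)\,\PP\big(f(w+W_T)\ge x+\eta\mid\mathcal F_t\big),$$
so $Y_t\to\infty$ a.s. on $\{f(w+W_T)>x\}$. The last claim follows from \eqref{vanish}.
\end{proof}

\section{The Power Case}\label{sec:3}
In this section $\ell(a)=a^p$ with $p>1$. Put $q:=p/(p-1)$ and $\alpha:=2(p-1)$, so that $H(m)=(p-1)(m^+/p)^q$ and $\alpha q=\alpha+2=2p$. For a Borel set $E$, let $k_E(t,w):=v_{\I_E}(t,0,w)$. By homogeneity, the least cost of advancing by $L$ on the event $\{w+W_t\in E\}$ is $L^pk_E(t,w)$. In particular, $v_{\I_E}=(1-x)^pk_E$ for $0\le x\le1$.

Let $\Phi$ be the standard normal distribution function, and let $h(y):=\exp(-\Phi^{-1}(y)^2)/(4\pi)$. It is proved in \cite{DGG} that
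$$k_{(c,\infty)}(t,0)=t^{1-p}g\big(\Phi(c/\sqrt t)\big),$$
where $g$ is a positive solution of
\begin{equation}\label{ode}
hg''+(p-1)(g-g^q)=0\ \text{ on }(0,1),\qquad g(0+)=1,\quad g(1-)=0.
\end{equation}
Whether \eqref{ode} has only one positive non increasing solution was left open there.

\begin{theorem}\label{thm.ode}
For every $\gamma\in[0,\infty)$, problem \eqref{ode} has exactly one positive solution $g_\gamma$ such that
\begin{equation}\label{gamma}
\lim_{y\to1}\left(2\log\frac1{1-y}\right)^{p-1}g_\gamma(y)=\gamma,
\end{equation}
and it has no other positive solutions. Each $g_\gamma$ is concave and strictly decreasing, and $g_\gamma<g_{\gamma'}$ for $\gamma<\gamma'$. Moreover, $g=g_0$, and for some $C_p>0$,
$$g(y)\sim C_p\,(1-y)\left(\log\frac1{1-y}\right)^{p-1}\quad\text{as }y\to1.$$
\end{theorem}

The substitution $G(z)=g(\Phi(z))$ turns the equation in \eqref{ode} into
$$\mathcal MG:=G''+zG'+\alpha(G-G^q)=0.$$
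This is the profile equation of Brezis, Peletier and Terman \cite{BPT}, who found the alternative between algebraic and Gaussian decay for its radial solutions.

\begin{proof}
\textbf{First step: Shape and decay.}\\
Let $\hat g$ be a positive solution of \eqref{ode}. It has no interior maximum above $1$, so $\hat g\le1$. By uniqueness for initial value problems, $\hat g<1$. Thus $\hat g$ is strictly concave, and hence strictly decreasing.

Let $G=\hat g\circ\Phi$. For $z$ beyond some $z_0$ we have $(e^{z^2/2}G')'\le-\frac\alpha2e^{z^2/2}G$. Since $G$ decreases, for large $z$
$$-G'(z)\ge\frac\alpha2\,G(z)\,e^{-z^2/2}\int_{z_0}^ze^{s^2/2}\,ds\ge\frac\alpha{4z}\,G(z).$$
So $G=O(z^{-\alpha/4})$. The function $U=e^{z^2/4}G$ solves the linear equation
$$U''=(Q+Q_1)U,\qquad Q:=\frac{z^2}4+\frac12-\alpha,\quad Q_1:=\alpha G^{q-1}.$$
We use the Liouville--Green theorem \cite[Chapter 6, Sections 2--3]{O}. It states that if $Q>0$, $\int^\infty Q^{1/2}=\infty$ and
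$$\int^\infty\big(|Q^{-1/4}(Q^{-1/4})''|+|Q_1|Q^{-1/2}\big)\,dz<\infty,$$
then this equation has two solutions asymptotic to $Q^{-1/4}\exp(\pm\int Q^{1/2})$. These conditions hold for large $z$, and $Q^{1/2}=\frac z2+\frac{1/2-\alpha}z+O(z^{-3})$. Hence $G$ is a linear combination of two functions asymptotic to $z^{-\alpha}$ and to $z^{\alpha-1}e^{-z^2/2}$. So $z^\alpha G(z)$ has a limit $\gamma\in[0,\infty)$, and
\begin{equation}\label{fast}
G(z)\sim Cz^{2p-3}e^{-z^2/2}\ \text{ for some }C>0,\quad\text{if }\gamma=0.
\end{equation}
For $y=\Phi(z)\to1$ we have $z^2\sim2\log\frac1{1-y}$ and $1-y\sim e^{-z^2/2}/(\sqrt{2\pi}\,z)$. This gives \eqref{gamma} and, when $\gamma=0$, the asymptotics stated in the theorem.

Corollary \ref{cor.local} with $x=1/2$ gives $k_{(1,\infty)}(t,0)=O(t)$. This means that $G_0:=g\circ\Phi$ is $O(z^{-\alpha-2})$ as $z\to\infty$. So $\gamma=0$ for the solution $g$.

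\medskip\noindent
\textbf{Second step: Order and uniqueness.}\\
Let $\hat g,\tilde g$ be positive solutions with limits $\hat\gamma,\tilde\gamma$, and suppose that $\hat g>\tilde g$ at some point. Put $r:=\hat g/\tilde g$ and $\mathcal W:=\tilde g^2r'=\hat g'\tilde g-\hat g\tilde g'$. Then
$$h\mathcal W'=(p-1)\,\hat g\,\tilde g\,(\hat g^{q-1}-\tilde g^{q-1}).$$
As $r(0+)=1$, there is $y_1$ with $r(y_1)>1$ and $r'(y_1)>0$. By the last identity, $\mathcal W$ and $r$ increase on $[y_1,1)$. The same argument with the roles exchanged shows that $\tilde g>\hat g$ cannot occur anywhere. The two solutions cannot touch either, by uniqueness for initial value problems. So $\hat g>\tilde g$ on $(0,1)$.

If $\tilde\gamma>0$, then $\hat\gamma/\tilde\gamma=r(1-)>1$. If $\hat\gamma=\tilde\gamma=0$, then concavity and \eqref{fast} give
$$\mathcal W\le\hat g\,|\tilde g'|\le\frac{\hat g\,\tilde g}{1-y}\to0\quad\text{as }y\to1,$$
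which is impossible. Thus $\hat\gamma>\tilde\gamma$ in all cases.

\medskip\noindent
\textbf{Third step: Existence.}\\
Fix $\gamma>0$, and for $z>0$ let $G_\pm(z):=\gamma z^{-\alpha}(1\pm Cz^{-2})$, where $C$ is a large constant. For $z\ge\sqrt C$,
$$\mathcal MG_-\ge\gamma z^{-\alpha-2}\big[2C-(\alpha+2)(\alpha+3)-\alpha\gamma^{q-1}\big]\ge0.$$
Where $G_+\le1$ we have $z^{\alpha+2}\ge\gamma C$, and so
$$\mathcal MG_+\le\gamma z^{-\alpha-2}\big[\alpha(\alpha+1)+C(\alpha+2)(\alpha+3)z^{-2}-2C\big]\le0.$$
For large $C$ we also have $G_-\le1$ and $G_0\le G_+$ on $(0,\infty)$. Extend $\max\{G_0,G_-\}$ by $G_0$, and $\min\{1,G_+\}$ by $1$, to $z\le0$. These two functions form an ordered pair of a weak subsolution and a weak supersolution on $\R$. The method of sub- and supersolutions on $[-n,n]$, followed by the Arzel\`a--Ascoli theorem, gives a solution $G$ of $\mathcal MG=0$ between them. It is positive, $G(-\infty)=1$, and $z^\alpha G(z)\to\gamma$.
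\end{proof}

\begin{remark}
For $c>0$ we have $t^{1-p}g_\gamma(\Phi(c/\sqrt t))\to\gamma c^{-\alpha}$ as $t\to0$. Thus it is \eqref{vanish}, and not the boundary condition $g(1-)=0$, which singles out the value function.
\end{remark}

We end with uniqueness for arbitrary Borel targets. The value $p=3/2$ corresponds to $q=3$, the critical exponent of the one-dimensional heat equation with absorption; see Brezis and Friedman \cite{BF} and Marcus and V\'eron \cite{MV}. The use of a dense union of small intervals below adapts an idea of Le Gall; see \cite{LG,MV}.

\begin{theorem}\label{thm.borel}
If $p>3/2$, then for every bounded Borel $f$ the value function is the only solution which satisfies \eqref{blow}--\eqref{vanish}. If $p\le3/2$, this fails for the indicator of some open set.
\end{theorem}
\begin{proof}
\textbf{First step: Two bounds for $p>3/2$.}\\
For $d\ge0$ put
$$\Psi(t,d):=t^{1-p}\big(1+d/\sqrt t\big)^{2p-3}e^{-d^2/(2t)}.$$
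Below, $c$ and $C$ are positive constants which depend only on $p$. By \eqref{subadd} and \eqref{fast},
\begin{equation}\label{up}
k_{\R\setminus[w-d,w+d]}(t,w)\le2t^{1-p}G_0(d/\sqrt t)\le C\Psi(t,d).
\end{equation}
We claim that if $E$ meets every neighborhood of $w_0$ in a set of positive measure, then
\begin{equation}\label{low}
k_E(t,w)\ge c\,\Psi(t,|w-w_0|).
\end{equation}
By scaling and translation we may take $t=1$ and $w=0$. Let $\varphi_s$ be the density of $W_s$, and put $\rho^z_s:=\varphi_{1-s}(z-W_s)/\varphi_1(z)$. A Gaussian integration gives, with $\tau=1-s$,
$$\E(\rho^z_s)^q\le C\varphi_1(z)^{-q}\,\tau^{(1-q)/2}\varphi_{1-\tau/p}(z)\le Ce^{(q-1)z^2/2}\,\tau^{(1-q)/2}e^{-z^2\tau/(2p)}.$$
Since $q<3$, the norm of $\rho^z$ in $L^q(ds\otimes\PP)$ satisfies
$$\|\rho^z\|_q^q\le Ce^{(q-1)z^2/2}(1+|z|)^{q-3},\qquad\text{that is,}\qquad\|\rho^z\|_q^{-p}\ge c\,\Psi(1,|z|).$$
Let $\nu$ be the uniform distribution on $E\cap(w_0-\epsilon,w_0+\epsilon)$. Then $\rho_s:=\int\rho^z_s\,\nu(dz)$ is a martingale closed by a probability density $\rho_1$ which vanishes off $\{W_1\in E\}$. For any control which is admissible for $k_E(1,0)$,
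$$1\le\E\left[\rho_1\int_0^1u_s\,ds\right]=\E\int_0^1\rho_su_s\,ds\le\|u\|_p\sup_{|z-w_0|<\epsilon}\|\rho^z\|_q.$$
Letting $\epsilon\to0$ proves \eqref{low}.

\medskip\noindent
\textbf{Second step: Uniqueness for $p>3/2$.}\\
Let $V$ be a solution which satisfies \eqref{blow}--\eqref{vanish}. We know that $V\ge v$. For $x<b$, let $d$ be the distance from $w$ to the nonempty closed set $\{f^*\ge x\}$. If $d>0$, take $d'<d$, and let $\tilde f=x$ on $[w-d',w+d']$ and $\tilde f=b$ elsewhere. If $d=0$, let $\tilde f\equiv b$. By \eqref{compact}, Lemma \ref{lem.comp}(iii) and \eqref{up},
$$V(t,x,w)\le C(b-x)^p\,\Psi(t,d).$$
For $\eta>0$, apply \eqref{low} to $E=\{f\ge x-\eta/2\}$ and to a point of $\{f^*\ge x\}$ nearest to $w$. This gives
$$v(t,x-\eta,w)\ge c\,(\eta/2)^p\,\Psi(t,d).$$
So for any $x_0$ and $\eta$ there is $C'$ such that $V(t,x+\eta,w)\le C'v(t,x,w)$ for all $t>0$, $x\ge x_0$ and $w\in\R$. Let $\hat u$ be optimal for $(T,x_0,w)$. By Lemma \ref{lem.comp}(ii) and \eqref{tail},
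\begin{align*}
V(T,x_0+\eta,w)&\le J_t(\hat u)+\E\,V(T-t,\hat X_t+\eta,w+W_t)\\
&\le v(T,x_0,w)+C'\,\E\int_t^T\hat u_s^p\,ds.
\end{align*}
Letting $t\to T$ and then $\eta\to0$, we get $V\le v$.

\medskip\noindent
\textbf{Third step: A counterexample for $p\le3/2$.}\\
Let $k_r:=k_{(-r,r)}$, let $k_0$ be the decreasing limit of $k_r$ as $r\to0$, and put $m_r(t):=\int_\R k_r(t,w)\,dw$. These integrals are finite, by Corollary \ref{cor.local} and the bound $k_r\le t^{1-p}$. Brownian scaling gives $k_0(t,w)=t^{1-p}k_0(1,w/\sqrt t)$. Hence $m_0(2)=2^{3/2-p}m_0(1)\ge m_0(1)$.

On the other hand, take expectations in \eqref{mart} with $x=1/2$, and integrate in $w$. For $r>0$ this gives
$$m_r(2)=m_r(1)-(p-1)\int_1^2\!\int_\R k_r(t,w)^q\,dw\,dt.$$
By dominated convergence the identity also holds for $r=0$. It follows that $k_0(1,\cdot)=0$ a.e. Since $k_r(2,\cdot)\le P_1k_r(1,\cdot)\le m_r(1)$, we conclude that $\sup_wk_r(2,w)\to0$ as $r\to0$.

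Let $\{w_j\}$ be dense in $\R$, and choose $r_j>0$ with $\sum_j\sup_wk_{r_j}(2,w)<2^{1-p}$. Let $f$ be the indicator of $\bigcup_j(w_j-r_j,w_j+r_j)$. By \eqref{subadd},
$$v(2,0,w)<2^{1-p}=\bar v(2,0).$$
The function $\bar v$ is the value function of the constant target $1$, so it is a solution. It satisfies \eqref{blow}, and it satisfies \eqref{vanish} because $f^*\equiv1$. Thus $v$ and $\bar v$ are two different solutions with the same initial conditions.
\end{proof}

\end{document}
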